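\documentclass[twocolumn,twoside]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mmax}{m_{\max}}

\begin{document}

\title{A radiative sum rule and the lightest neutrino mass in an extended Left-Right Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a lower bound on the lightest neutrino mass $m_0$ in the left-right model with one sterile neutrino per generation and type-II seesaw dominance. The bound holds for any flavour structure of the heavy sector and all CP phases, and it needs no nuclear matrix element. It follows from a sum rule: a weighted trace of the one-loop neutrino mass is real and positive, and it obeys two sharp inequalities. At the TeV benchmark for which $10$--$25$ meV (normal hierarchy) and $25$--$40$ meV (inverted hierarchy) were reported, we find $m_0>87$ meV for both hierarchies, even if the loop term is allowed to be as large as the heaviest light neutrino mass. Cosmology then excludes the benchmark. The sum rule also bounds the effective Majorana mass from below, and it determines when vanishing tree-level and one-loop masses force lepton number conservation.
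\end{abstract}

\maketitle

\section{Introduction}

In the Left-Right Symmetric Model (LRSM)~\cite{LR} with type-II seesaw dominance, the light and right-handed neutrino mass matrices are proportional. Rare processes can then constrain the absolute neutrino mass scale~\cite{Tello}. For a $W_R$ of a few TeV, neutrinoless double beta ($0\nu\beta\beta$) decay gives lower limits on $m_0$ of $2$--$4$ meV for normal hierarchy (NH) and $0.07$--$0.2$ meV for inverted hierarchy (IH)~\cite{DGMR,GLP}.

Adding one sterile neutrino per generation removes the tree-level type-I term, whatever the Dirac mass $M_D$~\cite{PDP}. Pritimita, Dash, Patra and Yajnik~\cite{source,Dash} studied lepton flavour violation (LFV) and lepton number violation (LNV) in this model. They found $m_0$ in the range $10$--$25$ meV for NH and $25$--$40$ meV for IH, and concluded that cosmology favours NH. These ranges come from a scan with one texture of $M_D$, an $N_R$--$S_L$ mass matrix $M$ proportional to the identity, and a largest right-handed mass of 1 TeV.

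The type-I cancellation does not extend to one loop~\cite{Pilaftsis,GL,DP,LPW}. Ref.~\cite{Dash} notes that the loop term is sizeable and argues that it can be controlled. With three generations this term is a sum of six complex matrices, so an estimate of its typical size does not rule out a cancellation. The general theorems that link its vanishing to lepton number conservation~\cite{KS,MPW} do not rule one out either. The strongest of them~\cite{MPW} assumes that the cancellation survives a rescaling of all masses, and gives no lower bound on the loop.

We prove that the loop term cannot cancel when $M_D$ is invertible, and we bound it sharply from below. This gives a limit on $m_0$ that is stronger than those of Refs.~\cite{source,Dash} at their benchmark. It makes no assumption on the flavour structure of $M$, and the texture of $M_D$ enters essentially through its smallest singular value. All numbers below are evaluations of closed formulas.

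\section{The Model Framework}

The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. The scalars are a bidoublet, two doublets and two triplets, and the fermions include three singlets $S_L$. In the basis $(\nu_L,N_R^c,S_L)$ the neutral mass matrix is~\cite{source}
\begin{equation}
\mathcal M=\begin{pmatrix}M_L&M_D&0\\ M_D^T&M_R&M^T\\ 0&M&0\end{pmatrix},
\qquad M_R\propto M_L .
\label{mass}
\end{equation}
We let $M_D$ and $M$ be arbitrary invertible complex matrices. Our results are unchanged if $M_R\propto M_L^*$.

As in Ref.~\cite{source}, the additional gauge bosons and scalars are taken to be heavy enough to decouple. We work to first order in $M_L$ and in the loop expansion, and to all orders in the light-heavy mixing. A nonzero $S_LS_L$ entry is considered in Sec.~\ref{sec:lfv}.

For a matrix $X$, $\|X\|$ is its largest singular value, $\|X\|_1$ is the sum of its singular values, and $\|X\|_F^2=\Tr X^\dagger X$. The singular values of $M_R$ are $M_i$, and $M_N=\|M_R\|$.

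At $M_L=0$ there are three massless states. An orthonormal basis for them is given by the columns of
\begin{equation}
\begin{pmatrix}1\\0\\-\theta^T\end{pmatrix}C^T,\quad
\theta=M_DM^{-1},\quad C=(1+\theta\theta^\dagger)^{-1/2}.
\label{light}
\end{equation}
The polar decomposition of the $6\times3$ matrix $\binom{M_D}{M}$ selects three combinations $S'$ of $\nu_L$ and $S_L$ that couple to $N_R$. In the basis $(N_R^c,S')$ the heavy mass matrix is exactly
\begin{equation}
K=\begin{pmatrix}M_R&\hat M^T\\ \hat M&0\end{pmatrix},\quad
\hat M^2\equiv H=M^\dagger M+M_D^\dagger M_D ,
\label{K}
\end{equation}
with $\hat M$ positive Hermitian. We let $\Lambda$ be any upper bound on $\|\hat M\|$, for instance $\Lambda^2=\|M\|^2+\|M_D\|^2$.

The physical heavy masses $\lambda_1\ge\dots\ge\lambda_6>0$ are defined by
\begin{equation}
W^TKW=\hat\lambda=\diag(\lambda_I),\qquad W=\begin{pmatrix}A\\B\end{pmatrix},
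\label{takagi}
\end{equation}
where $W$ is unitary and $A,B$ are $3\times6$. The $\nu_L$ row of the eigenvector equation $\mathcal Mu_I=\lambda_Iu_I^*$ gives the light-heavy mixing matrix $V=M_DA\hat\lambda^{-1}$.

The $Z$ and Higgs loops add $\sum_IV_{\alpha I}V_{\beta I}\lambda_IF(\lambda_I)$ to the $\nu_L\nu_L$ block~\cite{Pilaftsis,GL,DP,LPW}, where
\begin{equation}
F(\lambda)=\frac{\lambda^2}{16\pi^2v^2}\left[\frac{3\ln x_Z}{x_Z-1}+\frac{\ln x_H}{x_H-1}\right]
\label{F}
\end{equation}
and $x_{Z,H}=\lambda^2/M_{Z,H}^2$. We use $v=246.22$ GeV, $M_Z=91.19$ GeV and $M_H=125.2$ GeV. Projecting on the states (\ref{light}) and writing $\tilde M_D=CM_D$, we have
\begin{align}
m_\nu&=CM_LC^T+\delta m,\qquad \delta m=\tilde M_D\,\Delta\,\tilde M_D^T,\nonumber\\
\Delta&=A\,\diag\big(F(\lambda_I)/\lambda_I\big)A^T .
\label{mnu}
\end{align}
Partial fractions give the representation
\begin{align}
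F(\lambda)&=\int_0^\infty\! dt\,w(t)\frac{\lambda^2}{\lambda^2+t},\nonumber\\
w(t)&=\frac{1}{16\pi^2v^2}\left[\frac{3M_Z^2}{t+M_Z^2}+\frac{M_H^2}{t+M_H^2}\right]>0 .
\label{spectral}
\end{align}
In particular $F$ is strictly increasing.

\section{Radiative mass in LRSM}

Define
\begin{equation}
Q=(\tilde M_D^T)^{-1}M_R\tilde M_D^{-1},\quad
T=\Tr(Q\,\delta m)=\Tr(M_R\Delta).
\label{T}
\end{equation}
For $x\ge0$ and $y>0$ let
\begin{equation}
\phi(x,y)=\frac{a-b}{a+b}\,[F(a)-F(b)],
\label{phi}
\end{equation}
where $a,b=(\sqrt{x^2+4y^2}\pm x)/2$, so that $a-b=x$ and $ab=y^2$.

\medskip
\noindent\textbf{Theorem.} \emph{For every complex symmetric $M_R$ and all invertible $M_D$ and $M$, the trace $T$ is real and}
\begin{align}
T&\ge\sum_{i=1}^3\phi(M_i,\Lambda),\label{B1}\\
T&\ge\sum_{k=1,3,5}\frac{\lambda_k-\lambda_{k+1}}{\lambda_k+\lambda_{k+1}}\,[F(\lambda_k)-F(\lambda_{k+1})].\label{B2}
\end{align}
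\emph{The first bound is attained for every $M_R$ and $\Lambda$. The second is attained for every heavy spectrum.}
\medskip

The first form uses Lagrangian parameters and the second uses only physical masses. Neither requires $M_R\propto M_L$.

\subsection{The sum rule}

Let $J=\diag(1,1,1,-1,-1,-1)$. Since the $S'S'$ block of $K$ vanishes, $KJ+JK=2\,\diag(M_R,0)$. Using $W^TK=\hat\lambda W^\dagger$ and $KW=W^*\hat\lambda$,
\begin{equation}
2A^TM_RA=\hat\lambda\,W^\dagger JW+W^TJW^*\hat\lambda .
\end{equation}
The diagonal entries are $(A^TM_RA)_{II}=\lambda_I\ell_I$, with
\begin{equation}
\ell_I=(W^\dagger JW)_{II}=1-2(B^\dagger B)_{II}.
\end{equation}
Up to an overall sign, $\ell_I$ is the mean lepton number of state $I$. Inserting this in Eq.~(\ref{T}) gives
\begin{equation}
T=\sum_{I=1}^6\ell_I\,F(\lambda_I),\qquad \sum_{I=1}^6\ell_I=0 .
\label{sumrule}
\end{equation}
Thus $T$ is real for all values of the CP phases.

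\subsection{Proof of Eq.~(\ref{B1})}

By Eq.~(\ref{spectral}), $\Delta=\int_0^\infty dt\,w(t)G(t)$, where
\begin{equation}
G(t)=A\frac{\hat\lambda}{\hat\lambda^2+t}A^T=\big[(K^\dagger K+t)^{-1}K^\dagger\big]_{NN}.
\label{Gdef}
\end{equation}
Fix $j\in\mathbb C^3$ and put $s=\sqrt t$. Define
\[
x=(K^\dagger K+t)^{-1}K^\dagger\binom j0,\qquad sy=\binom j0-Kx .
\]
Then $x_N=Gj$ and $sx=K^\dagger y$. The $S'$ components of the equations for $sy$ and $sx$ are $sy_S=-\hat Mx_N$ and $sx_S=\hat M^*y_N$. Substituting them in the $N$ components gives
\begin{equation}
Yx_N=M_R^\dagger y_N,\qquad Y^*y_N=j-M_Rx_N ,
\end{equation}
where $Y=(t+H)/\sqrt t$ is positive. With $R=(Y^*)^{-1/2}M_RY^{-1/2}$ the solution is
\begin{equation}
G=Y^{-1/2}(1+R^\dagger R)^{-1}R^\dagger\,(Y^*)^{-1/2}.
\label{G}
\end{equation}
If $\sigma_i$ are the singular values of $R$, it follows that
\begin{equation}
\Tr(M_RG)=\sum_i\frac{\sigma_i^2}{1+\sigma_i^2}.
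\end{equation}
Now $M_R=(Y^*)^{1/2}RY^{1/2}$. With both sets of singular values in the same order, $M_i\le\|Y\|\sigma_i\le\sigma_i(t+\Lambda^2)/\sqrt t$. Hence
\begin{equation}
T\ge\sum_i\int_0^\infty\! dt\,w(t)\frac{tM_i^2}{(t+\Lambda^2)^2+tM_i^2}.
\label{int}
\end{equation}
For $a-b=M_i$ and $ab=\Lambda^2$ the denominator is $(t+a^2)(t+b^2)$, and the fraction equals
\[
\frac{a-b}{a+b}\left[\frac{a^2}{t+a^2}-\frac{b^2}{t+b^2}\right].
\]
Each integral is therefore $\phi(M_i,\Lambda)$, which proves Eq.~(\ref{B1}). Every step is an equality when $H=\Lambda^2\mathbf 1$. Eq.~(\ref{int}) also shows that $\phi$ increases with its first argument and decreases with its second.

\subsection{Proof of Eq.~(\ref{B2})}

Put $L_k=\sum_{I\le k}\ell_I$. Summing Eq.~(\ref{sumrule}) by parts,
\begin{equation}
T=\sum_{k=1}^5L_k\,[F(\lambda_k)-F(\lambda_{k+1})].
\label{abel}
\end{equation}
Fix $k$ and let $P$ project on the first $k$ coordinates of $\mathbb C^6$. Let $1\ge p_1\ge p_2\ge p_3\ge0$ be the eigenvalues of $BPB^\dagger$, and set $p_i=0$ for $i>3$. At most $k$ of them are nonzero, so
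\begin{equation}
L_k=k-2\Tr(BPB^\dagger)=\sum_{i=1}^k(1-p_i-p_{k+1-i}).
\label{Lk}
\end{equation}

We bound each term by a dimension count of the kind used for Weyl's inequalities~\cite{Bhatia}. The vanishing $S'S'$ block of $K=W^*\hat\lambda W^\dagger$ reads $B^*\hat\lambda B^\dagger=0$. Thus
\begin{equation}
z'^T\hat\lambda z=0\quad\text{for all $z,z'$ in the range of $B^\dagger$}.
\label{iso}
\end{equation}
Let $\mathcal S_i$ be the image under the isometry $B^\dagger$ of the span of the first $i$ eigenvectors of $BPB^\dagger$. A unit vector $z\in\mathcal S_i$ has $\|Pz\|^2\ge p_i$.

Take $i+j=k+1$ and suppose $p_i,p_j>0$. The subspaces $(\hat\lambda P\mathcal S_i)^*$ and $P\mathcal S_j$ of $\mathbb C^k$ have dimensions $i$ and $j$, so they share a nonzero vector. Hence there are unit vectors $z\in\mathcal S_i$ and $z'\in\mathcal S_j$ with $Pz'$ proportional to $(\hat\lambda Pz)^*$. By Eq.~(\ref{iso}),
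\begin{align}
\lambda_k\sqrt{p_ip_j}&\le\|Pz'\|\,\|\hat\lambda Pz\|=|z'^T\hat\lambda Pz|\nonumber\\
&=|z'^T\hat\lambda(1-P)z|\nonumber\\
&\le\lambda_{k+1}\sqrt{(1-p_i)(1-p_j)} .
\end{align}
Since $\lambda_{k+1}\le\lambda_k$, this gives $p_i+p_j\le1$. For $i=j$ it gives
\begin{equation}
1-2p_i\ge\frac{\lambda_k-\lambda_{k+1}}{\lambda_k+\lambda_{k+1}} .
\label{mid}
\end{equation}
Both conclusions are immediate if $p_i$ or $p_j$ vanishes.

Every term in Eq.~(\ref{Lk}) is therefore nonnegative, and for odd $k$ the middle term obeys Eq.~(\ref{mid}). Since $F$ increases, Eq.~(\ref{abel}) yields Eq.~(\ref{B2}). Equality holds for diagonal $M_R$ and $\hat M$ with entries $\lambda_k-\lambda_{k+1}$ and $\sqrt{\lambda_k\lambda_{k+1}}$, $k=1,3,5$. In that case $K$ splits into three blocks, and each contributes one value of $\phi$. \hfill$\square$

\subsection{Relation to lepton number conservation}

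Consider the Standard Model with $n$ singlets, an invertible singlet mass matrix $K_0$, and a Dirac matrix $m_D$ of rank $r\ge1$. Suppose the tree-level mass $m_DK_0^{-1}m_D^T$ vanishes. Rotate the singlets so that only $r$ of them have Dirac couplings. The corresponding $r\times r$ block of $K_0^{-1}$ then vanishes, which requires $n\ge2r$.

\medskip
\noindent\textbf{Corollary.} \emph{If $n=2r$, the one-loop mass vanishes only if lepton number is conserved. For every $n>2r$ this implication fails.}
\medskip

For $n=2r$ the off-diagonal block of $K_0^{-1}$ is square and invertible. Block inversion then puts the mass matrix in the form (\ref{mass}), with $r$ pairs and $M_L=0$. The proof of Eq.~(\ref{B1}) holds for any number of pairs. Since $\tilde M_D$ has full column rank, $\delta m=0$ implies $\Delta=0$. Hence $T=0$ and $M_R=0$.

For $n>2r$, couple $r-1$ Dirac pairs to $r-1$ flavours. Let a further flavour mix weakly with three Majorana states of distinct masses, with $V_I^2\lambda_I\propto F(\lambda_J)-F(\lambda_K)$ for cyclic $(I,J,K)$. Decouple any remaining singlets. Then $\sum V_I^2\lambda_I=\sum V_I^2\lambda_IF(\lambda_I)=0$, so both masses vanish although lepton number is broken. \hfill$\square$

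At one loop, the rescaling hypothesis of Ref.~\cite{MPW} can thus be dropped exactly when $n=2r$.

\section{Bound on the lightest neutrino mass}

H\"older's inequality gives $T\le\|Q\|_1\|\delta m\|$ and $\|Q\|_1\le M_N/d^2$, where
\begin{equation}
d^{-2}\equiv\|\tilde M_D^{-1}\|_F^2=\|M_D^{-1}\|_F^2+\|M^{-1}\|_F^2 .
\end{equation}
The last equality uses $C^{-2}=1+\theta\theta^\dagger$ and $M_D^{-1}\theta=M^{-1}$. Together with Eq.~(\ref{B1}),
\begin{equation}
\|\delta m\|\ge\frac{d^2}{M_N}\sum_{i}\phi(M_i,\Lambda)\ge m_*\equiv\frac{d^2\,\phi(M_N,\Lambda)}{M_N}.
\label{floor}
\end{equation}
The first inequality is an equality when $M_R$, $M$ and $M_D$ are multiples of the identity.

Let $\mmax$ be the largest light neutrino mass. We say that type-II dominance holds with accuracy $\epsilon$ if
\begin{equation}
\|\delta m\|\le\epsilon\,\mmax .
\label{eps}
\end{equation}
Identifying $m_\nu$ with $M_L$, as in Ref.~\cite{source}, requires $\epsilon\ll1$. The value $\epsilon=1$ asks only that the loop term not exceed the full mass. With $\Delta m^2_{\rm atm}=\mmax^2-m_0^2$, Eqs.~(\ref{floor}) and (\ref{eps}) give our main bound,
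\begin{equation}
\boxed{\;m_0^2\ \ge\ \left[\frac{d^2\,\phi(M_N,\Lambda)}{\epsilon\,M_N}\right]^2-\Delta m^2_{\rm atm}\;}
\label{main}
\end{equation}
It holds for both hierarchies and for all mixing angles and phases.

We use the following ranges, which contain the $3\sigma$ ranges of NuFIT~7.0~\cite{nufit}:
\begin{align}
&\Delta m^2_{\rm atm}=(2.46\text{--}2.58)\times10^{-3}\ {\rm eV}^2,\nonumber\\
&\Delta m^2_{21}=(7.22\text{--}7.67)\times10^{-5}\ {\rm eV}^2,\nonumber\\
&|U_{e2}|\le0.560,\quad |U_{e3}|\le0.155,\nonumber\\
&|U_{\tau1}|\ge0.275,\quad |U_{\tau3}|\ge0.640 .
\label{data}
\end{align}

The $SO(10)$-motivated Dirac matrix of Ref.~\cite{Dash} is Hermitian. Its entries in GeV are
\begin{align}
(M_D)_{11}&=0.0111,& (M_D)_{12}&=0.0384-0.0103i,\nonumber\\
(M_D)_{22}&=0.29281,& (M_D)_{13}&=0.038-0.4433i,\nonumber\\
(M_D)_{33}&=77.7573,& (M_D)_{23}&=0.8623+0.0002i.
\label{texture}
\end{align}
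Its trace, sum of principal $2\times2$ minors and determinant are $e_1=78.061$, $e_2=22.691$ and $e_3=0.073986$ in GeV units. Thus $\|M_D^{-1}\|_F^2=(e_2/e_3)^2-2e_1/e_3=9.195\times10^4$ GeV$^{-2}$. This gives $d=3.298$ MeV whenever the singular values of $M$ exceed 1 GeV.

\begin{table}[t]
\caption{Lower bounds on $m_0$ from Eq.~(\ref{main}), rounded down. They hold for NH and IH, and for any texture with $d\ge3.298$ MeV.}
\label{tab}
\begin{tabular}{cccc|ccc}
\hline
$M_N$&$\Lambda$&$\phi(M_N,\Lambda)$&$m_*$&\multicolumn{3}{c}{bound on $m_0$ (eV)}\\
(TeV)&(TeV)& &(meV)&$\epsilon=1$&$\epsilon=0.5$&$\epsilon=0.1$\\
\hline
1&0.1&0.01901&207&0.20&0.41&2.0\\
1&0.3&0.01434&156&0.14&0.30&1.5\\
1&0.5&0.00929&101&0.087&0.19&1.0\\
5&2&0.01361&29.6&--&0.030&0.29\\
10&2&0.02514&27.3&--&0.020&0.26\\
\hline
\end{tabular}
\end{table}

Ref.~\cite{source} takes $M_N=1$ TeV and $M_R\gg M$. We need only the weaker condition $\|M\|\le490$ GeV, which allows $\Lambda=500$ GeV. Then $a=1207.1$ GeV, $b=207.1$ GeV, $F(a)=0.02104$ and $F(b)=0.00790$, so that $m_*=101$ meV. Even for $\epsilon=1$,
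\begin{equation}
m_0>87\ {\rm meV}\qquad\text{(NH and IH)} .
\label{87}
\end{equation}
Table~\ref{tab} lists other cases. Two consequences follow at the benchmark.
\begin{itemize}
\item In the ranges $10$--$25$ meV and $25$--$40$ meV one has $\mmax<65$ meV. The loop term is then larger than the full neutrino mass, for every flavour structure of $M$ and all phases.
\item Type-II dominance at the $10\%$ level requires $m_0>1$ eV. This exceeds the KATRIN limit of $0.45$ eV~\cite{katrin}, so the conflict does not rely on cosmology.
\end{itemize}

\section{LFV and non-unitarity in LRSM}
\label{sec:lfv}

Heavy neutrino exchange gives ${\rm Br}(\mu\to e\gamma)=(3\alpha/2\pi)|\mathcal G|^2$, with $\mathcal G=\sum_IV_{eI}V^*_{\mu I}G_\gamma(\lambda_I^2/M_W^2)$. The loop function of Ref.~\cite{source} can be written as
\begin{equation}
G_\gamma(x)=\frac{3x}{2}\int_0^1\frac{z^2(1-z)\,dz}{z+x(1-z)}\le\frac x4 .
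\end{equation}
Let $r_\alpha$ be the rows of $M_D$. Since $AA^\dagger=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\mathcal G|\le\frac{\|r_e\|\,\|r_\mu\|}{4M_W^2}.
\end{equation}
If $M_D$ equals the charged lepton mass matrix, the other choice mentioned in Ref.~\cite{Dash}, then ${\rm Br}<2\times10^{-20}$. The decay gives no constraint in this case, whereas the sum rule does (Sec.~\ref{sec:lnv}).

The bound (\ref{main}) can be evaded by enlarging Eq.~(\ref{mass}). Add an $S_LS_L$ entry $\mu_S$, counted as of one-loop order. By Eq.~(\ref{light}) it contributes $C\theta\mu_S\theta^TC^T$ to $m_\nu$, and the sum rule becomes
\begin{equation}
\Tr\big[Q(m_\nu-CM_LC^T)\big]=T+\Tr(\mu_Sm_S^{-1}),
\end{equation}
where $m_S=MM_R^{-1}M^T$. Exact type-II dominance then requires $\Tr(\mu_Sm_S^{-1})=-T$. This is a tuning of a tree-level term against a loop, of the kind studied in Ref.~\cite{LMP}.

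A bound valid for arbitrary $M$ survives even if such a tuning restores $m_\nu=CM_LC^T$ exactly. For heavy states above the electroweak scale, precision data give $(\theta\theta^\dagger)_{\tau\tau}<2\times10^{-3}$~\cite{Blennow}. They also give $C=1$ to a few per mille, and we neglect the difference. For the texture (\ref{texture}), $\|r_\tau\|^2=6047$ GeV$^2$, so this limit requires $\|M\|>1.7$ TeV. That is a separate difficulty for $M\ll M_N=1$ TeV, and it is the reason for the last two rows of Table~\ref{tab}.

Put $M_S=\|m_S\|$. The identity $M_DM_R^{-1}M_D^T=\theta m_S\theta^T$ implies
\begin{equation}
|r_\tau M_R^{-1}r_\tau^T|\le M_S(\theta\theta^\dagger)_{\tau\tau}.
\end{equation}
Up to a phase, $M_R^{-1}=(\mmax/M_N)\sum_iu_iu_i^T/m_i$, where the $u_i$ are the columns of the PMNS matrix or of its conjugate. The weights $c_i=|r_\tau u_i|^2/\|r_\tau\|^2$ sum to one. If $l$ labels the lightest state, the triangle inequality gives
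\begin{equation}
\frac{c_l}{m_l}\le\sum_{i\ne l}\frac{c_i}{m_i}+\frac{\rho}{\mmax},\quad
\rho=\frac{M_NM_S(\theta\theta^\dagger)_{\tau\tau}}{\|r_\tau\|^2}.
\label{tree}
\end{equation}

In the texture (\ref{texture}), $r_\tau$ lies within $0.0125$ rad of the $\tau$ axis. Hence $c_3\ge0.393$ and $c_1\ge0.068$. For $M_NM_S\le1$ TeV$^2$ we have $\rho\le0.331$. The following then hold for all such $M$ and all phases.
\begin{itemize}
\item For IH, $m_3/m_1\ge c_3/(1-c_3+\rho)>0.418$. Thus $m_3>22$ meV and $\sum m_i>0.13$ eV.
\item For NH, $c_1/m_1\le(1-c_1-c_3)/m_2+(c_3+\rho)/m_3<0.079$ meV$^{-1}$. Thus $m_1>0.8$ meV.
\end{itemize}

\section{LNV in LRSM}
\label{sec:lnv}

We return to $\mu_S=0$. Light and heavy neutrinos exchanged between left-handed currents lead to the same final state, so their amplitudes add. For heavy masses well above the nuclear momentum scale $p$,
\begin{equation}
m^{\rm eff}_{\beta\beta}=\Big|(m_\nu)_{ee}+p^2\sum_I\frac{V_{eI}^2}{\lambda_I}\Big| ,
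\end{equation}
where we have set $C=1$ in the light term. Comparing the terms linear in $t$ in Eqs.~(\ref{Gdef}) and (\ref{G}) gives
\begin{equation}
\sum_I\frac{V_{eI}^2}{\lambda_I}=-(r_eH^{-1})\,M_R^\dagger\,(r_eH^{-1})^T .
\label{heavy}
\end{equation}
This is the three-generation form of the expression in Ref.~\cite{LPW}. It vanishes whenever $r_eH^{-1}$ is a null vector of this quadratic form. Limits drawn from heavy exchange therefore depend on the texture of $M$.

The sum rule instead bounds $m_{ee}=|(m_\nu)_{ee}|$ from below. Take $M_D=\diag(m_e,m_\mu,m_\tau)$ and $M_N=1$ TeV, and let the singular values of $M$ be at least 100 GeV. Then $\|\theta\|^2<4\times10^{-4}$ and we may set $C=1$. All heavy masses exceed 9 GeV. By Eq.~(\ref{heavy}), heavy exchange changes $m^{\rm eff}_{\beta\beta}$ by less than $0.3$ meV for $p^2\le0.1$ GeV$^2$.

Split $M_D^{-1}$ into its $ee$ entry and a remainder $X$, and put $\zeta=m_e\|X\|_F=0.00484$. H\"older's inequality applied to the four resulting terms of $Q$ gives
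\begin{equation}
m_e^2\|Q\|_1\le|(M_R)_{ee}|+\xi M_N,\quad \xi=2\zeta+\zeta^2<0.01 .
\end{equation}
For $\epsilon<1$, the relation $M_R\propto M_L=m_\nu-\delta m$ gives
\begin{equation}
\frac{|(M_R)_{ee}|}{M_N}=\frac{|(M_L)_{ee}|}{\|M_L\|}\le\frac{m_{ee}+\epsilon\,\mmax}{(1-\epsilon)\mmax}.
\end{equation}
Inserting both in $\phi(M_N,\Lambda)\le T\le\epsilon\,\mmax\|Q\|_1$, we find
\begin{equation}
m_{ee}+[\epsilon+(1-\epsilon)\xi]\,\mmax\ge\frac{1-\epsilon}{\epsilon}\,\frac{m_e^2\,\phi(M_N,\Lambda)}{M_N}.
\label{mee}
\end{equation}
For $\epsilon=0.1$ and $\Lambda=500\ (300)$ GeV this implies
\begin{equation}
m_{ee}+0.109\,\mmax>21.8\ (33.6)\ {\rm meV}.
\label{meenum}
\end{equation}

For NH, Eq.~(\ref{data}) bounds the left side by $0.661m_1+0.314m_2+0.134m_3$. This expression increases with $m_1$, and it is below $21.6\ (33.5)$ meV at $m_1=14\ (26)$ meV. Hence
\begin{equation}
m_1>14\ (26)\ {\rm meV}\qquad\text{(NH)} .
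\label{m1}
\end{equation}
A lower bound on the lightest mass thus persists where the heavy neutrinos are negligible in both $\mu\to e\gamma$ and $0\nu\beta\beta$ decay.

\section{Correlation between $m_{ee}$ and $\sum m_i$}

Planck and baryon acoustic oscillation data give $\sum m_i<0.12$ eV at $95\%$ C.L.~\cite{planck}. This implies $\mmax<60$ meV, since otherwise $m_0>31$ meV and the sum exceeds $0.12$ eV.

For the charged-lepton texture, Eq.~(\ref{meenum}) then gives
\begin{equation}
m_{ee}>15\ (27)\ {\rm meV}
\end{equation}
for either hierarchy. In particular, the cancellation of $m_{ee}$ that is normally possible for NH cannot occur.

For a general texture, take $M_N\ge1$ TeV and $\Lambda=M_N/2$. Each term of $F$ is proportional to $u/(1-e^{-u})$ with $u=\ln x_{Z,H}$, so $F$ is convex in $\ln\lambda$. Therefore $\phi(M_N,M_N/2)$ increases with $M_N$ and is at least $0.0092$. Eqs.~(\ref{floor}) and (\ref{eps}) then require
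\begin{equation}
d<2.56\ {\rm MeV}\,\sqrt{\epsilon\,M_N/{\rm TeV}} .
\end{equation}
For the texture (\ref{texture}) and $\epsilon=0.1$, this excludes both hierarchies for all $M_N$ between 1 and 16 TeV. If $\mu_S$ is tuned as in Sec.~\ref{sec:lfv}, IH remains excluded for $M_NM_S\le1$ TeV$^2$.

\section{Conclusion}

In the extended left-right model the one-loop neutrino mass obeys the sum rule (\ref{sumrule}) and the sharp inequalities (\ref{B1}) and (\ref{B2}). For invertible $M_D$, no flavour structure or choice of phases can remove it. Type-II dominance therefore implies the lower bound (\ref{main}) on the lightest neutrino mass. At the benchmark of Refs.~\cite{source,Dash} this replaces the ranges $10$--$25$ meV and $25$--$40$ meV by $m_0>87$ meV, so cosmology excludes NH as well as IH. For a charged-lepton Dirac matrix and $10\%$ accuracy, the sum rule gives $m_1>14$ meV for NH and, with cosmology, $m_{ee}>15$ meV.

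These are one-loop results in the limit where the additional bosons decouple. The bounds on $m_0$ are necessary conditions, and we do not claim that every larger mass can be realized for a fixed $M_D$. A tuned singlet mass evades them, and the weaker bound (\ref{tree}) then applies.

\end{document}
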